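\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PP}{{\cal P}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}

\begin{document}

\title{\bf Wilson Loops of Arbitrary Shape and Their Correlators in Confining Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the area law for large smooth Wilson loops of any shape, planar or not, in confining supergravity backgrounds, and find all the classical corrections that survive at large size. Up to a perimeter term, the string action is the area of the flat soap film on the contour moved by a short step of curve shortening. Planar loops with cusps are also treated. For two loops we locate the Gross--Ooguri transition, and we compute the long distance correlator with its normalization. Its dependence on the size, shape and orientation of large planar loops is a flat form factor times a universal edge function.
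\end{abstract}

\section{Introduction}

At large $N$ and large 't Hooft coupling $\la$, a Wilson loop is computed by a string worldsheet of least area that ends on the contour \cite{wl}. The simplest confining background is that of near extremal D3 branes \cite{witten}. For an infinite strip the worldsheet has a first integral, and the linear potential and its corrections are known for a wide class of metrics \cite{strip}. The correlator of two loops is given by a connected worldsheet at short distances, and by the exchange of supergravity modes at long distances \cite{go,bcfm}.

Sonnenschein and Loewy \cite{sl} argued for an area law for the circle by using the profile of the strip. They also found that the long distance correlator is proportional to $(\la/N^2)e^{-M_sL}/L$, where $M_s$ is the mass of a ``scalarball''. They left two problems open. The first is the area law for loops of arbitrary shape, with or without cusps. The second is the coupling of the scalarball to the string, and with it the dependence of the correlator on size and shape.

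Pairs of circles were later studied numerically \cite{circles}, and the exchange argument was carried over to other backgrounds \cite{ks}. Many masses were computed numerically \cite{bmt,bky,hpy}, but the amplitude of the exchange was left undetermined in \cite{bky}. The closest work on general shapes concerns entanglement entropy, where large minimal hypersurfaces are constructed order by order in the curvature of their boundary \cite{ee}. Such expansions suggest the form of the answer for a planar loop. They do not show that the surface has least area, and they do not cover a non-planar contour, for which the direction in which the worldsheet leaves the loop is fixed non-locally.

In this paper we address both problems. For a smooth contour $\G\subset{\mathbb R}^3$ of size $R\to\infty$ in the D3 background, with $\pi T=1$, we prove that the least renormalized action is
\be\label{main}
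S=\frac{\sqrt\la}{2\pi}\Big[\,|\Sigma_0|-|\G|-\eta\oint_\G\kappa_g\,ds+o(1)\Big],
\qquad \eta=\frac{\pi-2\ln2}{8}.
\ee
Here $\Sigma_0$ is a least area surface spanning $\G$ in flat space, and $\kappa_g$ is the geodesic curvature of its boundary. If there are several such surfaces, the one with the largest $\oint\kappa_g$ is selected. For planar loops the error is $O(1/R)$. The same formula, with explicit coefficients, holds for a general confining metric. The main step is a lower bound valid for every worldsheet. It uses calibrations \cite{hl}, which are familiar in holography as bit threads \cite{fh}. The new ingredient is a projection to flat space that depends on the radial position and cancels the first order effect of the curvature of the loop.

Section 2 contains the proof of (\ref{main}) and the treatment of cusps. In section 3 we turn to two loops, and obtain the transition point (\ref{Lc}), the normalized correlator (\ref{corr}) and the form factor (\ref{ff}). In section 4 we compare the scalarball with all the other modes that the string emits, and correct the value of its mass given in \cite{sl}. Section 5 is a discussion.

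\section{Wilson loops of arbitrary shape}

In units of the AdS radius, and with $\pi T=1$, the near extremal D3 metric is
\be\label{d3}
ds^2=\frac1{z^2}\Big[dx_{123}^2+(1-z^4)d\tau^2+\frac{dz^2}{1-z^4}\Big]+d\Omega_5^2,
\qquad \tau\sim\tau+\pi .
\ee
The string action is $\sqrt\la/2\pi$ times the area. More generally, take a string frame metric $f(\rho)dx^2+d\rho^2+ds_\perp^2$, with $x\in{\mathbb R}^d$ and no $B$ field. Let $f=1$ at an infrared wall $\rho=0$, and $f>1$ for $\rho>0$. The loop sits at a point of the transverse space. Freezing the transverse coordinates cannot increase the area, so we drop $ds_\perp^2$. With $w=\sqrt{f^2-1}$ and $dy=-d\rho/(w\sqrt f)$ the metric becomes
\be\label{metric}
ds^2=f(y)\big[dx^2+w(y)^2dy^2\big],\qquad f^2=1+w^2 .
\ee
The wall is at $y=\infty$. The loop lies at a cutoff $y_0>0$, and the worldsheet in $y\ge y_0$. Define
\be\label{bhj}
b(y)=\int_y^\infty w^2,\qquad h(y)=\int_y^\infty b,\qquad
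j=\frac{f^2b^2}{w^4}+\frac{fh}{w^2},
\ee
and put $b_0=b(y_0)$, $h_0=h(y_0)$ and $J=1+\int_{y_0}^\infty w^2j$.

We assume that $w$ decays exponentially at large $y$ and that $h$ and $j$ are bounded. At a fixed cutoff this holds whenever the wall is a non-degenerate minimum of $f(\rho)$, since then $w\propto\rho$ and $b,h=O(w^2)$. For (\ref{d3}) we have $f=1/z^2$, $dy=z^2dz/(1-z^4)$ and
\be\label{d3data}
y=\tfrac12({\rm artanh}\,z-\arctan z),\quad b=\frac1z-1,\quad
h=\int_z^1\frac{z'dz'}{(1+z')(1+z'^2)} .
\ee
Thus $h\le1-z$, $j\le2z^2$ and $J\le3$. With the cutoff at $z=\epsilon$ we get $b_0=1/\epsilon-1$ and $h_0=\eta+O(\epsilon^2)$.

Let $\G=R\,\G_1$, where $\G_1$ is a fixed smooth embedded oriented closed contour, possibly with several components. Let $\kappa$ be the curvature vector of $\G$. We denote by $A(\G)$ the infimum of the worldsheet area, and by $\PP(\G)$ the corresponding infimum in flat ${\mathbb R}^d$. Both are taken over oriented Lipschitz surfaces, either of one fixed topological type or of all types. The result of this section is the following.

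\medskip
\noindent{\bf Theorem.} {\em For large $R$, with constants $C$ independent of $R$ and $y_0$:

\noindent(i) The area obeys
\be\label{lower}
A(\G)\ge\PP(\G+h_0\kappa)+b_0|\G|-CJ/R .
\ee
(ii) Let $\Sigma_0=R\,\Sigma_1$ be a flat space surface of the allowed type that spans $\G$ and is smoothly immersed near its boundary. Let $\nu$ be its inward conormal and $\kappa_g=\kappa\cdot\nu$. Then
\be\label{upper}
A(\G)\le|\Sigma_0|+b_0|\G|-h_0\oint\kappa_g\,ds+C/R .
\ee
(iii) Let $d=3$. Either allow all topological types, or allow only discs and take $\G_1$ to be a real analytic Jordan curve. Then
\be\label{exp}
A(\G)=\PP(\G)+b_0|\G|-h_0\max_{\Sigma_0}\oint\kappa_g\,ds+o(1)+O(J/R),
\ee
where the maximum is over the flat surfaces of least area.}
\medskip

Equation (\ref{main}) follows from (\ref{exp}) and (\ref{d3data}) on subtracting $|\G|/\epsilon$ and removing the cutoff.

\medskip
{\em The lower bound.\/} Choose a smooth compactly supported vector field $\alpha_1$ that equals the unit tangent on $\G_1$ and has $|\alpha_1|<1$ elsewhere. Put $\alpha(x)=\alpha_1(x/R)$ and regard it also as a one-form. Define a vector field $K$ by $K\cdot p=d\alpha(\alpha,p)$, that is, $K=(\alpha\cdot\nabla)\alpha-\frac12\nabla|\alpha|^2$. Since $|\alpha|$ is maximal on $\G$, we have $K=\kappa$ there. Also $|d\alpha|,|K|\le C/R$ and $|\nabla K|\le C/R^2$.

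Let $\delta=C_*/R^2$, with $C_*$ to be fixed below, and take $R$ so large that $\delta j\le\frac12$. Define
\be
B(y)=\int_y^\infty w^2(1-\delta j),\qquad H(y)=\int_y^\infty B,\qquad
\Pi(x,y)=x+H(y)K(x).
\ee
Then $0\le B\le b$ and $0\le H\le h$. The map $\Pi$ and the form $B\alpha$ are Lipschitz up to the wall, where $B=H=0$. We claim that every tangent bivector $\xi$ of every surface satisfies
\be\label{cal}
|\Pi_*\xi|_{\rm flat}+d(B\alpha)(\xi)\le|\xi| .
\ee

On the wall this is trivial. Elsewhere the tangent plane contains a vector with no $y$ component, so after a positive rescaling
\be
\xi=e\wedge\Big(p+\frac Qw\,\partial_y\Big),\qquad |e|=1,\quad e\cdot p=0,\quad Q\ge0,\quad P^2+Q^2=1 .
\ee
Here $e,p\in{\mathbb R}^d$, their norms are Euclidean, and $P=|p|$. Then $|\xi|=f$. Put
\be
D=Q-wP,\qquad \mu=1-\alpha\cdot e,\qquad k=\frac{BK}{w},\qquad \ell=\frac{C_1b}{wR}.
\ee
We have $0\le\mu\le2$ and $|e-\alpha|^2\le2\mu$. Hence $C_1$ can be chosen, independently of $C_*$, so that $|k|\le\ell$ and $B\,d\alpha(e-\alpha,p)\le\ell\sqrt\mu\,wP$. The definition of $j$ gives
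\be\label{jb}
\ell^2\le\frac{C_1^2\,jw^2}{f^2R^2},\qquad h\le\frac{jw^2}{f}.
\ee

The map $\Pi$ sends the two vectors in $\xi$ to $e+H\nabla_eK$ and $p-Qk+H\nabla_pK$. Therefore
\begin{align}
|\Pi_*\xi|&\le|p-Qk|+Ch/R^2,\label{e1}\\
d(B\alpha)(\xi)&=(1-\delta j)\,wQ\,(1-\mu)+w\,k\cdot p+B\,d\alpha(e-\alpha,p)\nonumber\\
&\le wQ-\delta jwQ+w\,k\cdot p+\big(\ell\sqrt\mu\,wP-\tfrac12wQ\mu\big).\label{e2}
\end{align}
The terms linear in $k$ cancel in the sum, whatever the direction of $p$. To see this, write $p=P\hat p$ and $p-Qk=P(\hat p-wk)-Dk$, and use
\[
|\hat p-wk|-1+w\,k\cdot\hat p\le\min\big(\tfrac12w^2\ell^2,\,2w\ell\big),\qquad wP\le Q+|D| .
\]
This gives
\be
|p-Qk|+w\,k\cdot p\le P+3\ell|D|+\tfrac12wQ\ell^2 .
\ee
Using $wP\le Q+|D|$ again and maximizing over $\mu$, the bracket in (\ref{e2}) is at most $2\ell|D|+Q\ell^2/2w$. The identity $(P+wQ)^2+D^2=f^2$ gives $P+wQ\le f-D^2/2f$. Finally $5\ell|D|\le D^2/4f+25f\ell^2$. Adding these estimates and using (\ref{jb}),
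\begin{align}
|\Pi_*\xi|+d(B\alpha)(\xi)-f
&\le-\frac{D^2}{4f}+25f\ell^2+\frac{Ch}{R^2}+\frac{Qf^2\ell^2}{2w}-\delta jwQ\nonumber\\
&\le-\frac{D^2}{4f}+\frac{jw}{R^2}\Big[C_2\frac wf+(C_2-C_*)Q\Big],
\end{align}
where $C_2$ does not depend on $C_*$. Take $C_*=3C_2$. If $Q\ge w/2f$, the square bracket is not positive. If $Q<w/2f$, then $P>\sqrt3/2$ and $|D|>w/3$. In that case $D^2/4f>w^2/36f$, which exceeds $C_2jw^2/fR^2$ for large $R$. This proves (\ref{cal}).

Now integrate (\ref{cal}) over any worldsheet. Its image under $\Pi$ is a surface of the same topological type spanning $\G+H(y_0)\kappa$. By Stokes' theorem,
\be
A(\G)\ge\PP\big(\G+H(y_0)\kappa\big)+B(y_0)|\G| .
\ee
We have $b_0-B(y_0)\le\delta J$. We also have $h_0-H(y_0)=O(R^{-2})$, so the two displaced contours are related by a diffeomorphism with derivative $1+O(R^{-4})$. This changes $\PP$ by $O(R^{-2})$, and (\ref{lower}) follows.

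\medskip
{\em The upper bound.\/} Let $r$ be the distance from the boundary within $\Sigma_0$. For small $c$, the collar $r\le cR$ has area element $(1-\kappa_gr+O(r^2/R^2))\,ds\,dr$. Lift the collar to $y=y_0+r$, put the rest of $\Sigma_0$ on the wall, and join the two pieces by a vertical band. The area of the band is exponentially small in $R$. The lift multiplies the area element by $f\sqrt{1+w^2}=1+w^2$. Hence the area exceeds $|\Sigma_0|$ by
\[
\oint ds\int_0^{cR}\!dr\,w(y_0+r)^2\big(1-\kappa_gr+O(r^2/R^2)\big)
=b_0|\G|-h_0\oint\kappa_g\,ds+O(1/R),
\]
which is (\ref{upper}).

\medskip
{\em Matching the bounds.\/} We use two regularity results in ${\mathbb R}^3$. A smooth embedded contour bounds an oriented surface of least area, and every such surface is a finite sum of embedded surfaces that are smooth up to the boundary \cite{hs}. A least area disc spanning a real analytic Jordan curve is immersed up to the boundary \cite{gl}. Thus in both cases of (iii) the bound (\ref{upper}) applies to every flat minimizer.

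For the opposite inequality put $t=h_0/R^2$, $K_1(x)=RK(Rx)$ and $\Phi_t(x)=x+tK_1(x)$. Then $\PP(\G+h_0\kappa)=R^2\PP(\Phi_t\G_1)$. Let $\Sigma_t$ be a minimizer for $\Phi_t\G_1$. Since $\Phi_t^{-1}\Sigma_t$ spans $\G_1$,
\be\label{fv}
\PP(\G_1)\le\PP(\Phi_t\G_1)-t\int_{\Sigma_t}{\rm div}_{\Sigma_t}K_1+O(t^2).
\ee
Every sequence $t\to0$ has a subsequence along which $\Sigma_t$ converges to a minimizer for $\G_1$, with convergence of the areas. For surfaces of all types this is the compactness theorem for integral currents. For discs it is the Courant--Lebesgue lemma, applied to conformal parametrizations with three boundary points fixed.

Integrals of continuous functions of the position and the tangent plane then converge as well. In the first case this is Reshetnyak's continuity theorem \cite{resh}, and in the second it follows from strong convergence in $W^{1,2}$. So the integral in (\ref{fv}) tends to the first variation of the limit surface, which is $-\oint\kappa_g\,ds$. The same argument shows that the maximum in (\ref{exp}) is attained. We conclude that
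\[
\PP(\G+h_0\kappa)\ge\PP(\G)-h_0\max\oint\kappa_g\,ds-o(1).
\]
With (\ref{lower}) this completes the proof of the theorem.

\medskip
{\em Planar loops.\/} Let $\G$ bound a planar domain $\Omega$ with Euler number $\chi$. The displaced contour encloses the area $|\Omega|-2\pi\chi h_0+O(R^{-2})$, so (\ref{lower}) and (\ref{upper}) agree up to $O(J/R)$. In the D3 background the renormalized area is
\be\label{planar}
A_{ren}=|\Omega|-|\G|-\frac\pi4(\pi-2\ln2)\,\chi+O(1/R).
\ee
For a non-planar loop the Gauss--Bonnet theorem adds the total absolute curvature of the soap film to $2\pi\chi$, so the constant term depends on the shape.

The D4 background of \cite{witten} is also covered. There $f=u^{3/2}$ and $dy=-du/(u^3-1)$. With a cutoff $u_0$ this gives $b_0=u_0-1$, $J=O(\ln u_0)$, and $h_0\to\pi/3\sqrt3$ as $u_0\to\infty$.

\medskip
{\em Loops with cusps.\/} Let $\G_1$ be a piecewise smooth planar Jordan curve, with angles strictly between $0$ and $2\pi$. At a fixed cutoff,
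\be\label{cusp}
A(\G)=|\Omega|+b_0|\G|+O(1).
\ee
In particular, the term proportional to $\ln R$ that a cusp produces in the conformal theory \cite{dgo} is absent.

For the upper bound use the graph $y=y_0+{\rm dist}(x,\G)$ over $\Omega$, whose area element is $(1+w^2)d^2x$. The points of $\Omega$ at distance $r$ from $\G$ lie on inner parallel arcs and on circles around the cusps. These have total length at most $|\G|+Cr$, so $A\le|\Omega|+b_0|\G|+Ch_0$.

For the lower bound take $\Pi(x,y)=x$ and $B=b$. The left hand side of (\ref{cal}) is then at most $[(1+b|d\alpha|)^2+w^2|\alpha|^2]^{1/2}$. With $\Lambda=\sup\sqrt j$ we have $b\le\Lambda\min(w,w^2)$. So (\ref{cal}) holds for any Lipschitz $\alpha$ with $|\alpha|+3\Lambda|d\alpha|\le1$.

Use normal coordinates $(s,r)$ along each arc, and let $l(s)$ be the arclength to the nearest cusp. For small $c$ the regions $|r|<c\,l(s)$ are disjoint. Let $\alpha$ be the unit tangent at $s$ multiplied by
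\be
\max\Big(0,\ 1-\frac{r^2}{c^2l^2}-\frac{C_0}{l^2}-\frac{C_0}R\Big).
\ee
On its support $l^2\ge C_0$, so $|d\alpha|\le C(|r|/l^2+\sqrt{C_0}/l^2+1/R)$. The required inequality therefore holds for large $C_0$. Since $\oint\alpha=|\G|-O(1)$, integrating (\ref{cal}) gives (\ref{cusp}).

\section{Wilson loop correlators}

From now on we work in the background (\ref{d3}).

\medskip
{\em The connected phase.\/} The theorem allows $\G$ to consist of two large loops at a distance comparable to their size. The competition between connected and disconnected worldsheets is then the one between flat soap films, corrected by the last term of (\ref{main}).

Take two coaxial circles of radius $a$ and opposite orientation, at distance $L$. The flat minimizer is a catenoid or a pair of discs. A catenoid with neck radius $c$ has $a=c\cosh v$, $L=2cv$ and area $\pi c^2(2v+\sinh2v)$. This equals $2\pi a^2$ when $2v=1+e^{-2v}$, and then $L/a=2e^{-v}\approx1.055$.

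Near this ratio, (\ref{lower}) gives the flat minimum for circles of radius $a-\eta/a$. The bound (\ref{upper}), applied to the catenoid and to the discs, gives the same value up to $O(1/a)$. The slopes of the two branches in $L$ differ by $2\pi c$, which is of order $a$. Hence the Gross--Ooguri transition occurs at
\be\label{Lc}
L_c=2e^{-v}\Big(a-\frac{\pi-2\ln2}{8a}\Big)+O(a^{-2}),\qquad 2v=1+e^{-2v}.
\ee

\medskip
{\em The scalarball coupling.\/} At long distances the correlator is given by tree level exchange between two separate worldsheets. The scalarball is a mode of the field $s_2$, which lies in the ${\bf 20'}$ of $SO(6)$ and has $m^2=-4$. In the reduction of \cite{cvetic} these scalars form a unimodular symmetric matrix $T_{ij}$. With the gauge fields set to zero, the metric and the Lagrangian are
\begin{align}
ds_{10}^2&=(\theta T\theta)^{1/2}ds_5^2+(\theta T\theta)^{-1/2}\,d\theta\,T^{-1}d\theta,\qquad\theta\in S^5,\\
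{\cal L}&=\frac{N^2}{8\pi^2}\Big[{\cal R}-\tfrac14{\rm tr}(T^{-1}\partial T)^2-{\rm tr}\,T^2+\tfrac12({\rm tr}\,T)^2\Big].
\end{align}
We read the string action from the ten dimensional metric, as is done for Wilson loops in holographic flows \cite{brz}. A string at fixed $\theta$ has action $\frac{\sqrt\la}{2\pi}\int(\theta T\theta)^{1/2}dA$. Writing $T=e^\Phi$, the Euclidean action for $\Phi$ is
\be
\frac{N^2}{32\pi^2}\int d^5x\sqrt g\;{\rm tr}\big[(\partial\Phi)^2-4\Phi^2\big]
+\frac{\sqrt\la}{4\pi}\int dA\;\theta^i\theta^j\Phi_{ij}.
\ee
The coupling is thus a constant, for any worldsheet in any five dimensional Einstein background.

The propagator of $\Phi$ is $16\pi^2G/N^2$ times the projector on symmetric traceless matrices, where $G=(-\nabla^2-4)^{-1}$. For loops with scalar couplings $\theta_1$ and $\theta_2$, its exchange contributes
\be\label{exch}
\log\frac{\langle W_1W_2\rangle}{\langle W_1\rangle\langle W_2\rangle}\bigg|_{s_2}
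=\frac{\la}{N^2}\Big[(\theta_1\cdot\theta_2)^2-\frac16\Big]\int dA_1\int dA_2\;G .
\ee
As a check, in AdS$_5$ one has $G\to z_1^2z_2^2/2\pi^2L^4$, and $\int z^2dA=2\pi a^2$ for a circle. The double integral is $2a^4/L^4$. This reproduces the coefficient $\sqrt{2\la}/N$ of the dimension two operator in the expansion of the circular loop \cite{bcfm}.

In the background (\ref{d3}), the $\tau$ independent modes of a scalar obey
\be\label{sl}
{\cal D}_m\psi\equiv-z^3\Big(\frac{1-z^4}{z^3}\psi'\Big)'+\frac{m^2}{z^2}\psi=M^2\psi,
\qquad\int_0^1\frac{dz}{z^3}\,\psi^2=1 .
\ee
Let $\psi$ be the ground state for $m^2=-4$, let $M_s$ be its mass, and put $\psi_*=\psi(z=1)$. The ratio $\psi/z^2$ is smooth and positive on $[0,1]$. Since $\tau$ has period $\pi$, this mode contributes $\psi(z_1)\psi(z_2)e^{-M_s|x_{12}|}/4\pi^2|x_{12}|$ to $G$.

We show in section 4 that all the other modes are heavier. Displace the second loop by $Ln$, with $|n|=1$, and suppose $(\theta_1\cdot\theta_2)^2\ne\frac16$. As $L\to\infty$,
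\be\label{corr}
\log\frac{\langle W_1W_2\rangle}{\langle W_1\rangle\langle W_2\rangle}\simeq
\frac{\la}{N^2}\Big[(\theta_1\cdot\theta_2)^2-\frac16\Big]F_1(n)F_2(-n)\,\frac{e^{-M_sL}}{4\pi^2L},
\ee
where each loop enters through its form factor
\be
F(n)=\int dA\;\psi(z)\,e^{M_sn\cdot x}.
\ee

\medskip
{\em Large planar loops.\/} The form factor can be found without solving for the worldsheet. Let $\G=R\,\G_1$ be a smooth Jordan curve bounding $\Omega$ in the plane $x_3=0$. Fix $n$, and let $q$ be the length of the projection of $M_sn$ on this plane. We shall prove that as $R\to\infty$
\be\label{ff}
F(n)=E(q)\int_\Omega d^2x\;e^{M_sn\cdot x}\;\big(1+o(1)\big),
\ee
where $E(0)=\psi_*$ and, for $q>0$,
\be\label{edge}
E(q)=q\int_0^\infty dy\,\psi f^2e^{-qy}
=q\int_0^1\frac{\psi(z)\,dz}{z^2(1-z^4)}\Big(\frac{1-z}{1+z}\Big)^{q/4}e^{\frac q2\arctan z}.
\ee
The edge function $E$ is the same for all loops. The estimates below are uniform in the cutoff.

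The least area worldsheet lies in the three dimensional space $(x_1,x_2,y)$. It lies over the convex hull of $\Omega$, by the maximum principle for the equations of motion $\nabla\cdot(f\nabla x_i)=0$. Apply the construction of section 2 with $d=2$, and put
\be
\omega=\Pi^*(dx_1\wedge dx_2)+d(B\alpha),\qquad
\omega_0=dx_1\wedge dx_2+w^2\alpha\wedge dy .
\ee
Norms now refer to the metric (\ref{metric}), which we use to identify two-forms with bivectors. In three dimensions every bivector is simple, so (\ref{cal}) gives $|\omega|\le1$. The bounds on $K$, $d\alpha$ and $b$ give $|\omega-\omega_0|\le C/R$.

By Stokes' theorem and the argument leading to (\ref{planar}), $\int\omega=A-O(1/R)$. For the unit tangent bivector $\xi$ of the worldsheet, the function $\vartheta=|\xi-\omega|$ therefore obeys
\be\label{defect}
\int\vartheta^2dA\le2\int\big(1-\omega(\xi)\big)dA\le C/R .
\ee
Moreover $|\xi-\omega_0|\le\vartheta+C/R$, so
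\be\label{alpha}
\frac{w^2}{f^2}\big(1-|\alpha|^2\big)=1-|\omega_0|^2\le2\vartheta+C/R .
\ee
We now replace the integrand of $F$ by an exact form $\sigma$ and use these two estimates to bound the error.

First let $q=0$. Note that $|\psi f^2-\psi_*|\le C\psi w^2$, and that $V(y)=\int_y^\infty(\psi f^2-\psi_*)$ is bounded. Take $\sigma=\psi_*dx_1\wedge dx_2+d(V\alpha)$. Then $|\sigma|\le C\psi$ and
\[
\langle\sigma,\omega_0\rangle=\psi-\frac{\psi f^2-\psi_*}{f^2}\big(1-|\alpha|^2\big)+O(\psi/R).
\]
By (\ref{alpha}), $|\sigma(\xi)-\psi|\le C\psi(\vartheta+1/R)$. The Cauchy--Schwarz inequality and (\ref{defect}) give $|F-\int\sigma|\le C(\sqrt{F/R}+F/R)$. Since $\int\sigma=\psi_*|\Omega|+V(y_0)|\G|$, we obtain
\be\label{q0}
\int\psi\,dA=\psi_*|\Omega|+O(R).
\ee

Now let $q>0$. Choose coordinates so that the integrand is $\Psi=\psi e^{qx_1}$ and $\max_\G x_1=0$, and orient $\G$ counterclockwise. Define
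\[
U(y)=\int_y^\infty dy'\,\psi f^2\,e^{-q(y'-y)},\qquad \sigma=d\big(e^{qx_1}U\,dx_2\big).
\]
The function $U$ is bounded, $qU-U'=\psi f^2$, and $|U'|\le C\psi w^2$. Hence $|\sigma|\le C\Psi$ and
\[
\langle\sigma,\omega_0\rangle=\Psi+e^{qx_1}\frac{U'}{f^2}\,(1-\alpha\cdot e_2).
\]

On the line $x_1=0$ we have $|\alpha|=1$ only at points of $\G$, and there $\alpha=e_2$. By compactness, for each $\varepsilon>0$ there are $c_\varepsilon,C_\varepsilon>0$ such that
\[
1-\alpha\cdot e_2\le\varepsilon+C_\varepsilon\big(1-|\alpha|^2\big)\qquad\text{for }-c_\varepsilon R\le x_1\le0 .
\]
By (\ref{q0}), the rest of the worldsheet contributes $O(R^2e^{-qc_\varepsilon R})$ to $F$ and to $\int\sigma$. Using (\ref{defect}), (\ref{alpha}) and $\Psi\le C$ as before,
\[
\Big|F-\int\sigma\Big|\le C\varepsilon F+C'_\varepsilon\big(\sqrt{F/R}+F/R\big)+o(1).
\]
By Stokes' theorem $\int\sigma=qU(y_0)\int_\Omega e^{qx_1}d^2x$. This is bounded away from zero, because $\Omega$ contains a unit disc that touches the line $x_1=0$. Since $\varepsilon$ is arbitrary, $F/\int\sigma\to1$. Finally $qU(0)=E(q)$, which proves (\ref{ff}).

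\medskip
{\em Circles and flux tubes.\/} For a large circle (\ref{ff}) gives
\be
F\simeq E(q)\,\frac{2\pi a}{q}\,I_1(qa).
\ee
Two circles facing each other have $F_1F_2\simeq(\pi a^2\psi_*)^2$. Two circles in one plane have $F_1F_2\propto a\,e^{2M_sa}$, so their correlator decays with the gap $L-2a$. The independence of orientation stated in \cite{sl} therefore fails for loops larger than the confinement scale.

In $2+1$ dimensions, two infinite parallel flux tubes are planes lying on the wall. Integrating (\ref{exch}) over one plane gives their potential per unit length at large distance,
\be
V\simeq-\frac{\la}{N^2}\Big[(\theta_1\cdot\theta_2)^2-\frac16\Big]\frac{\psi_*^2}{2\pi M_s}\,e^{-M_sL}.
\ee
It is attractive for $(\theta_1\cdot\theta_2)^2>\frac16$ and repulsive below this value.

\section{The spectrum of exchanged modes}

In \cite{sl} the scalarball was compared only with the dilaton. A string at a fixed point of $S^5$ couples linearly to the dilaton and to the five dimensional components of the metric and the $B$ field. All of these are expanded in scalar harmonics on $S^5$. We use the reduction of \cite{krv}, which requires only that the five dimensional metric be Einstein (see also \cite{hlz}). It gives
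\begin{itemize}
\item scalars with $m^2=k(k-4)$, $k\ge2$, and with $m^2=k(k+4)$ or $(k+4)(k+8)$, $k\ge0$;
\item two-forms obeying a first order equation $*da\propto m\,a$, with integer $m\ge1$;
\item spin two fields with Fierz--Pauli mass $m^2=k(k+4)$, $k\ge0$.
\end{itemize}
We show that
\be\label{mass}
2\sqrt2-1\le M_s^2\le\frac2{\ln2}-1,\qquad M^2>3\ \text{ for every other mode.}
\ee
Thus $1.82<M_s^2<1.89$. The value $2.3$ quoted in \cite{sl}, in the same units, is too large.

A mode proportional to $e^{2in\tau}$ with $n\ne0$ gives a pole of a retarded thermal correlator at frequency $2i|n|$ and momentum $iM$. In a causal and stable theory, the imaginary part of the frequency at such a pole cannot exceed the modulus of the imaginary part of the momentum \cite{heller}. Hence $M\ge2$, and it remains to consider $\tau$ independent modes.

We use Barta's inequality: if a positive function $\varphi$ satisfies ${\cal D}\varphi\ge c\varphi$ for a Sturm--Liouville operator ${\cal D}$, then the spectrum of ${\cal D}$ is bounded below by $c$. Put $g=z^2(1-z^2)/(1+z^2)$, so that $0\le g\le3-2\sqrt2$.

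\medskip
{\em Scalars.\/} For $m^2=\Delta(\Delta-4)$, substitution in (\ref{sl}) gives
\be
\varphi=z^\Delta(1+z^2)^{-\Delta/4},\qquad
\frac{{\cal D}_m\varphi}{\varphi}=\Delta(\Delta-1)-\frac{\Delta^2}4\,g .
\ee
For $\Delta=4$ this places the ground state between $11.3$ and $12$, in agreement with the known value $11.59$. For $\Delta=2$ it gives the lower bound on $M_s^2$ in (\ref{mass}). The upper bound is the Rayleigh quotient of $\varphi$, which is the average of $2-g$ with weight $z\,dz/(1+z^2)$.

For the radial excitations of $s_2$ put $\zeta=z^2$. Acting on $\psi/\zeta$, the operator is $-4\partial_\zeta\,\zeta(1-\zeta^2)\partial_\zeta+4\zeta$. It dominates the Legendre operator $-4\partial_\zeta\,\zeta(1-\zeta)\partial_\zeta$, so its second eigenvalue is at least $8$. All the other scalars have $m^2\ge-3$, and the case $\Delta=3$ gives $M^2>5.6$.

\medskip
{\em Two-forms.\/} Take the momentum along $x_3$. The first order equation expresses all components in terms of $a_{12}$ and $a_{i\tau}$, $i=1,2$. These obey
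\begin{align}
-\frac1z\big(z(1-z^4)a_{12}'\big)'+\frac{m^2}{z^2}a_{12}&=M^2a_{12},\\
-z(1-z^4)\Big(\frac{a_{i\tau}'}z\Big)'+\frac{m^2}{z^2}a_{i\tau}&=M^2a_{i\tau}.
\end{align}
In the first equation $\varphi=z(1+z^2)^{-5/12}$ gives a ratio of at least $\frac{10}3-\frac{25}{36}g>3.2$. In the second, $\varphi=z^2(1-z^2)$ gives at least $8(1+z^2)$.

\medskip
{\em Spin two.\/} A massive field $\gamma_{\mu\nu}$ is transverse and traceless, and obeys
\[
\nabla^2\gamma_{\mu\nu}+2R_{\mu\alpha\nu\beta}\gamma^{\alpha\beta}=m^2\gamma_{\mu\nu},\qquad m^2\ge5 .
\]
The sectional curvatures of (\ref{d3}) are $-1+z^4$ in the $x_ix_j$ planes, $-1-z^4$ in the $x_iz$ and $x_i\tau$ planes, and $-1+3z^4$ in the $z\tau$ plane. On traceless tensors the map $\gamma_{\mu\nu}\mapsto R_{\mu\alpha\nu\beta}\gamma^{\alpha\beta}$ then has the eigenvalues $1\pm z^4$, $1-3z^4$ and $1+5z^4$.

Kato's inequality gives $\nabla^2|\gamma|\ge(3-10z^4)|\gamma|$. For a mode proportional to $e^{Mx_3}$, it follows that $M^2$ is at least the lowest eigenvalue of (\ref{sl}) with $m^2$ replaced by $3-10z^4$. The function $\varphi=z^4$ gives the ratio $3/z^2+6z^2\ge6\sqrt2$.

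For the massless graviton we use the published numerical spectrum, whose lowest state has $M=2.3361$ \cite{bmt,bky}. This completes the derivation of (\ref{mass}).

\section{Discussion}

For a large smooth Wilson loop, the classical string in a confining background reduces to a flat soap film. Apart from the tension, only two numbers of the background survive. One multiplies the perimeter and depends on the renormalization of the quark mass. The other is the curve shortening time $h_0$, which is unaffected by that subtraction. It gives a topological constant for planar loops and a non-local function of the shape for non-planar ones, and it shifts the Gross--Ooguri transition.

The inequality that bounds the area also controls the tangent planes of the worldsheet, and this determined the form factor. At long distances the correlator of two large planar loops is now fixed, including its coefficient, in terms of one eigenfunction of an ordinary differential operator.

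The geometric results are statements about least area surfaces. The exchange amplitude is a tree level supergravity result, and section 4 relies on the quoted Kaluza--Klein reduction, causality bound and massless graviton spectrum. Throughout, $N$ and $\la$ are taken large before $R$. At finite $\la$ the string fluctuates, and its position on $S^5$ is expected to become disordered at exponentially large distances \cite{ak}. We have not determined the constant in (\ref{cusp}) or treated non-planar loops with cusps, and (\ref{ff}) is proved only for planar loops.

\end{document}
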